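# Maximal abelian subgroups of half-spin groups and of the other classical compact simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the maximal abelian subgroups of all half-spin groups up to conjugacy and determine their Weyl groups. This extends Yu's classification from the adjoint classical groups to every isogeny type. We also classify the maximal elementary abelian 2-subgroups of the half-spin groups. For example, Spin(32)/ℤ₂ has exactly 3370 conjugacy classes of maximal abelian subgroups.

## 1. Introduction

A closed abelian subgroup $A$ of a compact Lie group $G$ is a *$(\ast)$-subgroup* if $\dim C_G(A)=\dim A$. Maximal abelian subgroups are examples. The *Weyl group* of $A$ is $W(A)=N_G(A)/C_G(A)$.

For $4\mid n$, the *half-spin group* is $\mathrm{HSpin}(n)=\mathrm{Spin}(n)/\langle c\rangle$, where $c$ is one of the two lifts of $-I$.

### Previous results

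**Adjoint groups.** Yu [Y1] classified the $(\ast)$-subgroups of the automorphism groups of the classical simple Lie algebras. He described the Weyl groups of the maximal ones only. In the language of gradings, see [E, BK] for the classification, [EK1] for Weyl groups and [KPS] for enumeration.

**Spin groups.** Wood [W] related their abelian subgroups to self-orthogonal binary codes; see [ORS] for a recent application. Yu [Y2] listed the finite $(\ast)$-subgroups containing the centre for $n=7,8,10,12,14$.

**Half-spin groups.** Yu [Y2] listed the finite $(\ast)$-subgroups containing the centre for $n=12$. Elduque and Kochetov [EK2] computed the commutation factors of half-spin modules. These decide whether a given abelian subgroup of the adjoint group has abelian preimage.

For elementary abelian 2-subgroups, Adams [A] treated $n=16$, and Chen and Nagano [CN] computed the maximal rank. Yu [Y3] records the classification of the maximal ones as unknown. I know of no classification of either kind for general $n$.

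The image of a maximal abelian subgroup in the adjoint group need not be maximal. Indeed, $\mathrm{HSpin}(n)$ has $2^{n^2/8+O(n\log n)}$ classes (§7), whereas the adjoint count averages $\exp\Theta(n^{2/3})$ [KPS].

### Notation

A *code* is a subspace of $\mathbb F_2^s$, and $\mathbf 1$ is the all-ones word. Put $i_2=\{00,11\}$. For even $n$, let $d_n$ be spanned by the words $e_{2i-1}+e_{2i}+e_{2j-1}+e_{2j}$. It has dimension $n/2-1$. For $4\mid n$, the code $d_n^+=d_n+\langle 1010\ldots10\rangle$ is self-dual.

Let $E$ be an $\mathbb F_2$-space of dimension $2k$ with a nondegenerate alternating form $m$. A *split form* on $E$ is a quadratic form with polar form $m$ and Arf invariant $0$.

- For $k=1$ there are three split forms. Each takes the value $1$ on exactly one vector.
- For $k=2$ there are ten. Call a multiset of them *balanced* if there are $x\in E$ and $e\in\mathbb F_2$ such that every split form $q$ has multiplicity $\equiv q(x)+e \pmod 2$.

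### New results

**Theorem 1.** Let $4\mid n$ and $n\ge 8$. The conjugacy classes of maximal abelian subgroups of $\mathrm{HSpin}(n)$ are in bijection with the following objects.

- **$k=0$.** Self-dual codes of length $n$ up to permutation, except $d_n^+$.
- **$k=1$.** Unordered triples $\{a_1,a_2,a_3\}$ of even nonnegative integers with sum at most $n/2$, in which $0$ and $2$ do not both occur. For $n=8$, omit $\{4,0,0\}$.
- **$k\ge2$ with $2^k\mid n$.** The $\mathrm{Sp}_{2k}(\mathbb F_2)$-orbits of multisets of $s$ split forms, where $n/2^k-s$ is even and nonnegative. For $k=2$ the multiset must be balanced. For $n=2^{k+1}$, omit $\{q,q\}$.

The subgroups are constructed explicitly in §2. Theorem 1 follows from a result on all $(\ast)$-subgroups.

A *datum of size $n$* is a tuple $D=(E;q_1,\dots,q_s;C;t)$ with $s,t\ge0$ and $n=2^k(s+2t)$. Here the $q_i$ are split forms on $E$, and $C\subset\mathbb F_2^s$ is a code satisfying:

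- **(D1)** $C$ contains $\mathbf 1$ and $(q_1(x),\dots,q_s(x))$ for all $x\in E$.
- **(D2)** $C^\perp$ has no word of weight $2$.

An isomorphism between data with the same $s,t$ is a pair $(\varphi,\sigma)$. Here $\varphi:E\to E'$ is an isometry, $\sigma\in S_s$, $\sigma C=C'$ and $q'_{\sigma i}\circ\varphi=q_i$. Put
$$B_t=\{\pm1\}\wr S_t,\qquad Y=(C\oplus\mathbb F_2^t)/\langle\mathbf 1\rangle .$$
Define a normal subgroup $\Lambda$ of $\operatorname{Aut}D$. If $t>0$, put $\Lambda=1$. If $t=0$, put
$$\Lambda=\{(1,\sigma)\in \operatorname{Aut}D:\ \sigma\varepsilon+\varepsilon\in\langle\mathbf 1\rangle\text{ for all }\varepsilon\in C\}.$$

When $k=1$, let $v_i$ be the vector with $q_i(v_i)=1$, and let $a_1,a_2,a_3$ be the multiplicities of the three split forms. Put
$$C^\sharp=\begin{cases}C^\perp&k=0,\\ \{\varepsilon\in\mathbb F_2^s:\sum\varepsilon_iv_i=0\}&k=1,\\ \mathbb F_2^s&k\ge2.\end{cases}$$
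Call $D$ *spinorial* if $C\subset C^\sharp$ and, when $k=2$, the multiset $\{q_i\}$ is balanced. Put $\Lambda'=1$ if $k=1$ and some $a_\nu$ is not divisible by $4$. Otherwise put $\Lambda'=\Lambda$.

**Theorem 2.** Let $G=\mathrm{HSpin}(n)$ with $4\mid n$ and $n\ge8$. The conjugacy classes of $(\ast)$-subgroups $A$ containing the centre are in bijection with the isomorphism classes of spinorial data of size $n$. We have $\dim A=t$ and an exact sequence
$$1\to C^\sharp/C\to C_G(A)/A\to\Lambda'\to1 .$$
If $k=s=0$, then $A$ is a maximal torus. Otherwise $W(A)$ has a normal series whose factors, from the bottom, are
$$F/C^\sharp,\qquad \operatorname{Hom}(E,Y),\qquad (\operatorname{Aut}D/\Lambda')\times B_t .$$
Here $F=\mathbb F_2^s$ if $k\ge1$, and $F$ is the even-weight code if $k=0$.

Along the way we obtain the Weyl groups of all $(\ast)$-subgroups of $\mathrm O(n)/\{\pm I\}$, maximal or not (Corollary 7).

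**Theorem 3.** Let $4\mid n$ and $n\ge12$. The conjugacy classes of maximal elementary abelian 2-subgroups of $\mathrm{HSpin}(n)$ are as follows, with codes taken up to permutation.

- If $8\mid n$, there is one class for each doubly even self-dual code of length $n$ other than $d_n^+$. There is one more class for each $j\ge1$ with $2^j\mid n$ and $n\ne2^{j+1}$. Its rank is $n/2+1$ if $j=1$, and $n/2^j+2j$ if $j\ge2$.
- If $n\equiv4\pmod 8$, there is one class for each maximal doubly even code of length $n$ other than $d_n$. There are two more classes, of ranks $n/2$ and $n/4+2$.

The remaining isogeny types are easier and largely known. They are recorded in §6.

## 2. Subgroups of the orthogonal group

Let $V=\mathbb R^n$. Call a closed subgroup $H\subset \mathrm O(V)$ *admissible* if
$$-I\in H,\qquad [H,H]\subset\{\pm I\},\qquad \mathfrak{so}(V)^H=\operatorname{Lie}H.$$
These are the preimages of the $(\ast)$-subgroups of $\mathrm O(n)/\{\pm I\}$. The classification in Proposition 5 reformulates [Y1, §3]. We prove it in a form that also gives normalizers.

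Let $(\mathbb K,S)$ be $(\mathbb R,\{\pm1\})$ or $(\mathbb C,\mathrm U(1))$. A *block over $E$* consists of:

- a finite-dimensional Hilbert space $U$ over $\mathbb K$;
- a group $P\supset S$ of isometries spanning $\operatorname{End}_{\mathbb K}U$;
- an isomorphism $P/S\cong E$ under which the commutator is $(-1)^m$.

A real block carries the quadratic form $q$ on $E$ defined by $h^2=(-1)^{q(h)}$.

Let $\Delta=\langle X,Z\rangle\subset \mathrm O(2)$, where $X$ swaps the coordinates and $Z=\operatorname{diag}(1,-1)$. Then $\Delta^{\otimes k}$ is a real block with split form. We write $X_a,Z_a$ $(1\le a\le k)$ for its generators. The group $\mathrm U(1)\cdot\Delta^{\otimes k}$ is a complex block.

**Lemma 4** (standard).

1. A block has $\mathbb K$-dimension $2^k$, and the form of a real block is split.
2. Two complex blocks, or two real blocks with the same form, are isomorphic by an isometry inducing the identity on $E$.
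3. A $\mathbb K$-linear isometry that normalizes $P$ and induces the identity on $E$ lies in $P$.

*Proof.* Lift a basis of $E$ to $P$. In the complex case, rescale the lifts to have square $1$. Their square and commutation relations define a twisted group algebra, which is a tensor product of $k$ quaternion algebras. It is simple of dimension $4^k$, so it equals $\operatorname{End}_{\mathbb K}U$. Over $\mathbb R$, it is a real matrix algebra exactly when $q$ is split. This proves (1).

Its simple module is unique, and an intertwiner is a multiple of an isometry by Schur's lemma. This proves (2).

An isometry as in (3) multiplies the elements of $P$ by a character of $E$. Every character has the form $(-1)^{m(x,\cdot)}$. So the isometry differs from an element of $P$ by a scalar. ∎

**Proposition 5.** The $\mathrm O(V)$-classes of admissible subgroups $H$ correspond bijectively to the isomorphism classes of data of size $n$. Let $L$ and $N$ be the centralizer and normalizer of $H$ in $\mathrm O(V)$. Then $L=\mathbb F_2^s\times T$ with $T=H^0=\mathrm U(1)^t$, and $H\cap L=C\times T$. There is an exact sequence
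$$1\to\operatorname{Hom}(E,Y)\to N/HL\to \operatorname{Aut}D\times B_t\to1. \tag{1}$$

*Proof.* **From groups to data.** The group $L$ is a product of groups $\mathrm O(a)$, $\mathrm U(a)$, $\mathrm{Sp}(a)$, one for each isotypic component of $V$. Since $L^0=H^0$ is central in $L$, only $\mathrm O(1)$ and $\mathrm U(1)$ occur. Hence
$$V=V_1\oplus\dots\oplus V_s\oplus U_1\oplus\dots\oplus U_t ,$$
with pairwise non-isomorphic irreducible summands. The $V_i$ are of real type and the $U_j$ are of complex type.

Thus $L=\mathbb F_2^s\times T$, where $\varepsilon\in\mathbb F_2^s$ acts on $V_i$ by $(-1)^{\varepsilon_i}$. The centre of $H$ is $R=H\cap L=C\times T$ for some code $C$.

Squares in $H$ are central. So $E=H/R$ is an $\mathbb F_2$-space with a nondegenerate commutator form. By the double commutant theorem, each summand is a block over $E$. Let $q_i$ be the form of $V_i$.

Condition (D1) holds because $R$ contains $-I$ and all squares. The character of $V_i$ vanishes outside $R$, since there $h$ is conjugate to $-h$. So (D2) says exactly that the $V_i$ are pairwise non-isomorphic.

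**From data to groups.** Given $D$, take real blocks $P_1,\dots,P_s$ with forms $q_i$, and complex blocks $P_{s+1},\dots,P_{s+t}$. Let $M\subset\prod P_i$ be their fibre product over $E$. It is an extension of $E$ by $L=\mathbb F_2^s\times T$. By (D1), $M/(C\times T)$ is elementary abelian.

Let $H\subset M$ be the preimage of a complement to $\mathbb F_2^s/C$ in this quotient. Then $H$ maps onto each $P_i$. Its summands are pairwise non-isomorphic, by (D2) and the action of $T$. So its centralizer is $L$, and $H$ is admissible with datum $D$. By the first part, every admissible group arises in this way.

An element of $\prod P_i$ with image $(x_i)\in E^{s+t}$ acts on $M$ by conjugation. It multiplies an element above $x\in E$ by the sign vector
$$(m(x_i,x))_i\in\mathbb F_2^{s+t}. \tag{2}$$
Every linear map $E\to\mathbb F_2^s$ is obtained in this way from $P_1\times\dots\times P_s$. This group therefore permutes the complements transitively.

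Now take an isomorphism of data and an element of $B_t$. By Lemma 4(2), they are induced by isometries between the blocks, antilinear where the element of $B_t$ prescribes an inversion. After correction by $P_1\times\dots\times P_s$, the sum of these isometries conjugates one admissible group to the other. This proves the bijection, and also the surjectivity of $N\to\operatorname{Aut}D\times B_t$.

Let $N_0$ be the kernel of this map. By Lemma 4(3), $N_0\subset\prod P_i$. An element of $\prod P_i$ normalizes $H$ exactly when all the vectors (2) lie in $C\oplus\mathbb F_2^t$. So $N_0/L=\operatorname{Hom}(E,C\oplus\mathbb F_2^t)$. Its subgroup $HL/L$ is $\operatorname{Hom}(E,\langle\mathbf 1\rangle)$. This gives (1). ∎

Put $\Gamma=\{g\in \mathrm O(V):[g,H]\subset\{\pm I\}\}$, a subgroup of $N$.

**Lemma 6.** The sequence (1) identifies $\Gamma/HL$ with $\Lambda$. Every $\sigma\neq1$ in $\Lambda$ is an involution without fixed points. If such a $\sigma$ exists, then $C^\perp$ contains a copy of $d_s$.

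*Proof.* By (2), $\Gamma\cap N_0=HL$. An element $g\in\Gamma$ acts trivially on $E$ and on the connected group $T$. It multiplies the elements of $R$ by a character with values in $\{\pm I\}$. If $t=0$, its image therefore lies in $\Lambda$.

If $t>0$, then $g$ is complex linear on $U_1$, where $R$ acts by scalars. So the character is trivial, and (D2) gives $g\in N_0$.

Conversely, let $t=0$ and let $g\in N$ lie above an element of $\Lambda$. Then $h\mapsto[g,h]$ is a homomorphism $H/\{\pm I\}\to R/\{\pm I\}=Y$ that is trivial on $R/\{\pm I\}$. It lies in $\operatorname{Hom}(E,Y)$, so it can be cancelled by multiplying $g$ by an element of $N_0$.

Finally, for $\sigma\in\Lambda$ write $\sigma\varepsilon=\varepsilon+\lambda(\varepsilon)\mathbf 1$ on $C$. Then $\sigma^2$ acts trivially on $C$, so $\sigma^2=1$ by (D2). A fixed point forces $\lambda=0$, and hence $\sigma=1$. The sum $\varepsilon_i+\varepsilon_{\sigma i}=\lambda(\varepsilon)$ does not depend on $i$, which is the last claim. ∎

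**Corollary 7.** Every $(\ast)$-subgroup of $\mathrm O(n)/\{\pm I\}$ has Weyl group $W=N/\Gamma$, with an exact sequence
$$1\to\operatorname{Hom}(E,Y)\to W\to(\operatorname{Aut}D/\Lambda)\times B_t\to1 .$$

## 3. Commutators in the spin group

Let $\{1,z\}$ be the kernel of $\mathrm{Spin}(V)\to\mathrm{SO}(V)$. Tildes denote lifts and preimages. Put $\beta(g,h)=[\tilde g,\tilde h]$, which does not depend on the lifts.

For a subspace $U$ of even dimension, let $r_U$ be $-1$ on $U$ and $1$ on $U^\perp$. Its lifts are the two *volume elements* of $U$, that is, the Clifford products of orthonormal bases. Hence:

- **(S1)** If $g\in \mathrm{SO}(V)$ preserves $U$, then $\beta(r_U,g)$ is $1$ or $z$ according as $\det(g|_U)$ is $1$ or $-1$.
- **(S2)** $\tilde r_U^{\,2}=z^{\dim U/2}$.

Assume $4\mid n$. The volume elements $c$ and $zc$ of $V$ are central involutions. The group $\mathrm O(V)$ acts on $\mathrm{Spin}(V)$, and elements of determinant $-1$ interchange $c$ and $zc$.

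On a closed subgroup of $\mathrm{SO}(V)$ with commutators in $\{\pm I\}$, the map $\beta$ takes values in the finite centre. So it is bimultiplicative, and the identity component pairs trivially with everything.

The pairing $\beta$ encodes the commutation factors computed in [EK2]. We give a direct proof of the criterion that we need.

**Proposition 8.** Let $H$ be admissible with datum $D$. Then $D$ is spinorial if and only if $H\subset\mathrm{SO}(V)$ and $[\tilde H,\tilde H]$ lies in $\langle c\rangle$ or in $\langle zc\rangle$. In that case
$$\{\ell\in L\cap\mathrm{SO}(V):\beta(\ell,H)=1\}=C^\sharp\times T. \tag{3}$$

*Proof.* **Case $k=0$.** Here $H=C\times T$. By (S1), $\beta(\varepsilon,\varepsilon')=z^{\varepsilon\cdot\varepsilon'}$ for words of even weight. All words of $C^\perp$ have even weight, since $\mathbf 1\in C$. Both claims follow.

**Case $k=1$.** Here $L\subset\mathrm{SO}(V)$. An element $h$ above $x\in E$ has determinant $(-1)^{m(v_i,x)}$ on $V_i$ and determinant $1$ on $U_j$. So $H\subset\mathrm{SO}(V)$ exactly when $\mathbf 1\in C^\sharp$. In that case (S1) gives
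$$\beta(\varepsilon,h)=z^{m(\sum\varepsilon_iv_i,\;x)} .$$
This proves (3) and the necessity of $C\subset C^\sharp$. If $C\subset C^\sharp$, then $\beta$ factors through the plane $E$. It then has exactly one nontrivial value, which lies above $-I$.

**Case $k\ge2$.** Every block group has real determinant $1$, so $H\subset\mathrm{SO}(V)$, and (3) follows from (S1). The pairing $\beta$ is the product of the pairings $\beta_i$ computed in the spin groups of the blocks. We determine these. In each case $c_i$ denotes a suitable volume element of the block.

*Complex blocks.* Modulo the connected group $\mathrm U(1)$, the elements lie in $\mathrm{SU}(2^k)$. This group is simply connected, so its inclusion lifts to the spin group. Hence $\beta_i=c_i^{\,m}$.

*Real blocks with $k\ge3$.* Let $g,h$ be commuting involutions such that $g$, $h$ and $gh$ are traceless. Their common $(-1)$-eigenspace has even dimension $2^{k-2}$. So $\beta_i(g,h)=1$ by (S1).

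This applies to two generators with different indices. It also applies to $X_aX_b$ and $Z_aZ_b$, which gives $\beta_i(X_a,Z_a)=\beta_i(X_b,Z_b)$. Hence $\beta_i=c_i^{\,m}$. This settles the case $k\ge3$.

*Real blocks with $k=2$.* By Lemma 4, the block is the image of $Q_8\times Q_8$ in $\mathrm{SO}(4)$, where $\mathrm{Spin}(4)=\mathrm{Sp}(1)\times\mathrm{Sp}(1)$ and $z=(-1,-1)$. Thus $E=E_1\perp E_2$, and $q_i$ takes the value $1$ exactly on the six nonzero vectors of $E_1$ and $E_2$. This matches the ten split forms with the ten decompositions of $E$ into two orthogonal nondegenerate planes.

Let $b_i$ be the pullback of $m$ by the projection onto $E_1$. With $c_i=(1,-1)$, we have
$$\beta_i=\big((-1)^{b_i},(-1)^{b_i+m}\big)=z^{b_i}c_i^{\,m}.$$
Multiplying over all blocks gives, for some volume element $c'$ of $V$,
$$\beta=z^{b}\,c'^{\,m},\qquad b=\textstyle\sum_i b_i. \tag{4}$$
So we must show that $b\in\{0,m\}$ exactly when the multiset is balanced.

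Use $m$ to identify alternating forms with $\bigwedge^2E$. If $E_1=\langle x,y\rangle$, then $b_i=x\wedge y$. Exchanging $E_1$ and $E_2$ adds $m$. We therefore get a linear map
$$\theta:\mathbb F_2^{10}\to\textstyle\bigwedge^2E/\langle m\rangle$$
on the space of functions on the ten split forms. It sends the multiplicity function to the class of $b$. The bivectors $x\wedge y$ with $m(x,y)=1$ span $\bigwedge^2E$. So $\theta$ is onto, and its kernel has dimension $5$.

Put $f_x(q)=q(x)$. For $x\ne0$, the support of $f_x$ corresponds to the four nondegenerate planes containing $x$. Hence $\theta(f_x)=x\wedge\sum y=0$, because $y$ runs over an affine plane in $E/\langle x\rangle$.

Since $f_x+f_y+f_{x+y}=m(x,y)\mathbf 1$, the functions $f_x+e\mathbf 1$ form a subspace of $\ker\theta$. It has $32$ elements, because $f_x$ is nonconstant for $x\neq0$. So it equals $\ker\theta$. ∎

The proof also shows that the parity patterns of balanced multisets form a linear code with weights $0,4,6,10$.

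## 4. Proofs of Theorems 2 and 1

### Proof of Theorem 2

**Conjugacy classes.** The $(\ast)$-subgroups containing the centre are the groups $A=\tilde H/\langle c\rangle$, where $H\subset\mathrm{SO}(V)$ is admissible and $[\tilde H,\tilde H]\subset\langle c\rangle$. Conjugacy in $G$ corresponds to conjugacy under $\mathrm{SO}(V)$. By Proposition 8, only spinorial data occur. Fix one.

If $k=0$, then $\tilde H$ is abelian and $N$ contains a reflection. So the $\mathrm O(V)$-class of $H$ is a single $\mathrm{SO}(V)$-class.

If $k\ge1$, then $[\tilde H,\tilde H]$ equals $\langle c\rangle$ or $\langle zc\rangle$. Elements of determinant $-1$ interchange these two cases. Hence $N\subset\mathrm{SO}(V)$, and exactly one of the two $\mathrm{SO}(V)$-classes has commutator group $\langle c\rangle$. This proves the bijection.

**Centralizers.** We have $C_G(A)/A=\Gamma'/H$, where
$$\Gamma'=\{g\in\Gamma\cap\mathrm{SO}(V):\beta(g,H)\subset\langle c\rangle\}.$$
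For $\ell\in L\cap\mathrm{SO}(V)$, the values $\beta(\ell,H)$ lie in $\langle z\rangle$. So (3) gives $\Gamma'\cap HL=HC^\sharp$.

It remains to show that the image of $\Gamma'$ in $\Lambda$ is $\Lambda'$. Let $1\ne\sigma\in\Lambda$, so that $t=0$. Take $g\in\Gamma$ above $\sigma$.

Suppose $k=0$. After multiplying by a sign change, we may assume $\det g=1$. The map $\varepsilon\mapsto\beta(g,\varepsilon)$ modulo $\langle c\rangle$ is a character of $C$ that is trivial on $\mathbf 1$. It equals $z^{\delta\cdot\varepsilon}$ for some word $\delta$ of even weight. Then $g\delta\in\Gamma'$.

Suppose $k\ge1$. Then $H'=\langle H,g\rangle$ is a finite admissible subgroup of $\mathrm{SO}(V)$. Since $c\in[\tilde H,\tilde H]$, Proposition 8 shows that $g\in\Gamma'$ exactly when the datum of $H'$ is spinorial.

The element $g$ does not centralize $R$. So the image of $H$ in $E'=H'/Z(H')$ is a degenerate subspace of codimension at most one. It is therefore a hyperplane $r^\perp$, where $r$ spans the image of $R$, and $r^\perp/\langle r\rangle=E$. Thus $\dim E'=2k+2$, and the blocks of $H'$ are the spaces $V_i\oplus V_{\sigma i}$.

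If $k\ge2$, the datum of $H'$ is automatically spinorial, so $g\in\Gamma'$.

Let $k=1$. The form of the block $V_i\oplus V_{\sigma i}$ vanishes at $r$ and induces $q_i$ on $E$. Six split forms on $E'$ vanish at $r$, two above each split form on $E$. The indicator function of these six is a balanced parity pattern. Nonzero patterns have weight at least $4$, so it is the only nonzero pattern supported on them.

Hence, if the multiset of $H'$ is balanced, each split form on $E$ occurs for an even number of pairs $\{i,\sigma i\}$. That is, $4$ divides every $a_\nu$.

Conversely, suppose $4$ divides every $a_\nu$. The element $g^2$ acts by a sign on each $V_i\oplus V_{\sigma i}$. Multiplying $g$ by the sign change of $V_i$ reverses that sign and no other. So we may arrange $g^2=I$. The form of each block of $H'$ is then determined by $q_i$. All multiplicities are therefore even, and $g\in\Gamma'$.

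**Weyl groups.** We have $W(A)=(N\cap\mathrm{SO}(V))/\Gamma'$. For $k\ge1$, consider the chain
$$\Gamma'\subset L\Gamma'\subset N_0\Gamma'\subset N .$$
By (1) and the equality $\Gamma'\cap N_0=HC^\sharp$, its factors are those stated.

For $k=0$ and $s>0$, the group $N_0=L$ contains a reflection. So $N\cap\mathrm{SO}(V)$ still maps onto $\operatorname{Aut}D\times B_t$, now with kernel $F\times T$. Dividing by $\Gamma'$ gives the stated factors. ∎

### Proof of Theorem 1

A maximal abelian subgroup is a $(\ast)$-subgroup containing the centre. By Theorem 2, $A$ is maximal exactly when $C=C^\sharp$ and $\Lambda'=1$.

**Case $k=0$.** The code $C$ is self-dual and has no word of weight $2$. In a self-orthogonal code, each word of weight $2$ spans a direct summand. So $(C,t)\mapsto C\oplus i_2^{\,t}$ is a bijection onto the classes of self-dual codes of length $n$.

By Lemma 6, $\Lambda\ne1$ requires $t=0$ and, after a permutation, $C\supset d_n$. Conversely, if these hold, then $(1\,2)(3\,4)\cdots(n-1\ n)$ lies in $\Lambda$. Since $d_n^\perp/d_n$ has dimension $2$, the self-dual codes containing $d_n$ are $i_2^{\,n/2}$ and two equivalent copies of $d_n^+$. The first has words of weight $2$. So exactly $d_n^+$ is excluded.

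**Case $k=1$.** The group $\mathrm{Sp}_2(\mathbb F_2)=S_3$ permutes the three split forms. So the datum is determined by $\{a_1,a_2,a_3\}$. Condition (D1) for $C=C^\sharp$ says that all $a_\nu$ are even.

The code $C^\perp$ consists of the words $(m(v_i,x))_i$ with $x\in E$. For $x\ne0$ their weights are $a_1+a_2$, $a_1+a_3$ and $a_2+a_3$. So (D2) says that $0$ and $2$ do not both occur.

If $\Lambda'\ne1$, then $t=0$ and $4\mid s$. Lemma 6 gives $s/2-1\le\dim C^\perp\le2$. This leaves only $s=4$, $n=8$ and the triple $\{4,0,0\}$. There $(1\,2)(3\,4)$ does lie in $\Lambda'$.

**Case $k\ge2$.** Here $C=\mathbb F_2^s$, so (D1) and (D2) are automatic. By Lemma 6 and the definition of $\Lambda$, we have $\Lambda\ne1$ exactly when $t=0$, $s=2$ and $q_1=q_2$. ∎

In particular, every maximal abelian subgroup $A$ with $k\ge1$ satisfies
$$|W(A)|=\frac{2^s}{|C|}\,|Y|^{2k}\,|\operatorname{Aut}D|\;2^t\,t!\,. \tag{5}$$
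For $k=0$, the order is half of this number.

## 5. Proof of Theorem 3

Call a subgroup $H\subset\mathrm{SO}(V)$ containing $-I$ *good* if all squares in $\tilde H$ lie in $\langle c\rangle$. The maximal elementary abelian 2-subgroups are the groups $A=\tilde H/\langle c\rangle$ with $H$ maximal good. Note that $|A|=|H|$, and that $h^2=\pm I$ for all $h\in H$.

If every square is $I$, then $H$ is conjugate to a diagonal group, that is, to a code containing $\mathbf 1$. By (S2), such a code is good exactly when it is doubly even. Comparing the characters of the coordinate lines shows that two codes are conjugate exactly when they are permutation equivalent. Coordinate reflections centralize codes, so $\mathrm O(V)$ and $\mathrm{SO}(V)$ give the same classes.

Now suppose some square is $-I$. Then $c$ is a square in $\tilde H$. So the $\mathrm O(V)$-class of $H$ contains exactly one good $\mathrm{SO}(V)$-class.

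Let $R_0$ be the group of central elements of $H$ with square $I$. Choose a complement $P/\{\pm I\}$ to $R_0/\{\pm I\}$ in $H/\{\pm I\}$. By the classification of quadratic forms over $\mathbb F_2$, the group $P$ is a central product of $\rho\ge0$ copies of $\Delta$ with one of $\{\pm1\}$, $\mathbb Z_4$, $Q_8$. Its twisted group algebra is $M_{2^\rho}(\mathbb R)$, $M_{2^\rho}(\mathbb C)$ or $M_{2^\rho}(\mathbb H)$, respectively.

Let $U$ be the simple module of this algebra, of real dimension $2^j\ge2$. Then $V$ is a sum of copies of $U$, with $P$ acting diagonally and $R_0$ acting by signs on the copies. Since $\mathbb Z_4\subset\Delta$ and $Q_8\subset\Delta^{\otimes2}$, we may assume $P\subset\Delta^{\otimes j}$.

For $j\ge2$, let $\Sigma_j$ be the group of all sign changes of the copies. Let $\Sigma_1$ be the group of even sign changes. By (S2), $R_0\subset\Sigma_j$. By (S1) and (S2), the lifts of $\Sigma_j$ have square $1$ and commute with the lifts of $\Sigma_j\Delta^{\otimes j}$. So $\Sigma_jP$ is good, and a maximal $H$ equals $\Sigma_jP$.

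**Suppose $8\mid n$.** The group $H_j=\Sigma_j\Delta^{\otimes j}$ is admissible. Its datum has $k=j$, $t=0$, all $q_i$ equal and $C=C^\sharp$. It is spinorial, since $s=n/4$ is even when $j=2$. Hence $[\tilde H_j,\tilde H_j]=\langle c'\rangle$ for a volume element $c'$.

By (S2), $\tilde H_j$ is generated by elements of square $1$. So all its squares lie in $\langle c'\rangle$. If $H_j$ contains a good group in which $-I$ is a square, then $c'=c$.

Maximal doubly even codes of length divisible by $8$ are self-dual. So the only candidates are these codes and the good conjugates of the $H_j$. By Theorem 1, they give pairwise non-conjugate maximal abelian subgroups, with two exceptions.

- The code $d_n^+=\Sigma_1\langle Z\rangle$ lies properly in $H_1$. After conjugating by a coordinate reflection if necessary, $H_1$ is good.
- If $n=2^{j+1}$, then $H_j$ lies properly in $H_{j+1}$, which is good whenever $H_j$ is.

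The orders of the $H_j$ give the stated ranks.

**Suppose $n\equiv4\pmod 8$.** By (S2), the lifts of a traceless involution have square $z$. Hence $\rho=0$. The candidates other than codes are therefore $\Sigma_1\mathbb Z_4$ and $\Sigma_2Q_8$.

Both have good conjugates. For $\mathbb Z_4$, a lift of a generator squares to a volume element. For $Q_8$, the action extends to the simply connected group $\mathrm{Sp}(1)$, so it lifts to $\mathrm{Spin}(V)$.

The first group is abelian of order $2^{n/2}$. The second is nonabelian of the smaller order $2^{n/4+2}$. Neither embeds in the other, so both are maximal.

In each of them, the elements of square $I$ form a subcode of a copy of $d_n$, with equality for the first. So a maximal doubly even code fails to be maximal good exactly when it is equivalent to $d_n$. ∎

## 6. The other isogeny types

**Spin groups.** This is Wood's correspondence [W], with tori allowed. *For $n\ge3$, the classes of maximal abelian subgroups of $\mathrm{Spin}(n)$ correspond to the maximal self-orthogonal codes of length $n$, up to permutation.*

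Indeed, the image of such a subgroup $A$ generates, together with $-I$, an admissible group with $k=0$. So the image is $C_0\times T$, with $C_0$ self-orthogonal and $C=C_0+\langle\mathbf 1\rangle$. By (S1), the centralizer of $A$ is the preimage of $C^\perp\times T$.

Maximality therefore means $C_0=C^\perp$, which says that $C_0$ is maximal self-orthogonal. Then (D2) says that $C_0$ has no word of weight $2$. The code attached to $A$ is $C_0\oplus i_2^{\,t}$. As $N$ contains a reflection, Proposition 5 gives the bijection.

For $s>0$, the sequence (1) shows that $W(A)$ is an extension of $\operatorname{Aut}C_0\times B_t$ by $F/C_0$, where $F$ is the even-weight code.

**$\mathrm{SO}(n)$ and $\mathrm{PSO}(n)$, for even $n\ge6$.** Maximality forces $L\cap\mathrm{SO}(V)\subset H$. So $C$ is the even-weight code if $k=0$, and $C=\mathbb F_2^s$ if $k\ge1$.

For $\mathrm{SO}(n)$ we need $k=0$, and we get one class for each even $s\le n$ with $s\neq2$.

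For $\mathrm{PSO}(n)$ we add the data with $k\ge1$. When $k=1$, the inclusion $H\subset\mathrm{SO}(V)$ means $a_1\equiv a_2\equiv a_3\pmod 2$. By Lemma 6, all these groups are maximal, except for $\{q,q\}$ with $t=0$, which lies in $\Delta^{\otimes(k+1)}$.

The Weyl group is $(N\cap\mathrm{SO}(V))/H$. A datum gives two classes if $N\subset\mathrm{SO}(V)$, and one class otherwise. This inclusion holds exactly in the following cases:

- $k\ge3$;
- $k=1$ and $s=0$;
- $k=2$ and $\operatorname{Aut}D$ fixes the form $b$ in (4).

The first two cases are spinorial, so §4 applies. For $k=2$, equation (4) shows that $g\in N$ sends $b$ to $b$ or to $b+m$ according as $\det g$ is $1$ or $-1$. In the remaining cases with $k\le1$, the group $N$ contains a reflection.

**Types A and C.** By [Y1, §2], the $(\ast)$-subgroups of $\mathrm{PU}(n)$ are all maximal. They are indexed by sequences $n_r\mid\dots\mid n_1$ of integers at least $2$ whose product divides $n$. The commutators of their lifts generate $\mu_{n_1}$, with $n_1=1$ for the empty sequence.

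So the maximal abelian subgroups of $\mathrm{SU}(n)/\mu_d$ are the preimages of those with $n_1\mid d$, and the Weyl groups are unchanged. The groups $\mathrm{Sp}(n)$, $\mathrm{PSp}(n)$ and $\mathrm{SO}(2l+1)$ are covered by [Y1].

This accounts for every compact connected simple group of classical type.

## 7. Enumeration

Let $h(n)$ be the number of conjugacy classes of maximal abelian subgroups of $\mathrm{HSpin}(n)$.

There are $\prod_{i=1}^{n/2-1}(2^i+1)$ self-dual codes of length $n$, and each equivalence class has at most $n!$ members. Each $k\ge1$ contributes at most $\sum_{s\le n/2^k}4^{ks}\le2^{n+1}$ classes. Hence
$$\log_2h(n)=n^2/8+O(n\log n).$$

For small $n$, Theorem 1 gives the following table. The row $k=0$ uses the known numbers of self-dual codes [HM].

| $n$ | 8 | 12 | 16 | 20 | 24 | 28 | 32 |
|---|---|---|---|---|---|---|---|
| $k=0$ | 1 | 2 | 6 | 15 | 54 | 260 | 3294 |
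| $k=1$ | 1 | 4 | 7 | 11 | 17 | 24 | 33 |
| $k=2$ | 1 | 0 | 5 | 0 | 12 | 0 | 28 |
| $k\ge3$ | 1 | 0 | 3 | 0 | 5 | 0 | 15 |
| $h(n)$ | 4 | 6 | 21 | 26 | 88 | 284 | 3370 |

The rows with $k\ge2$ rest on the following orbit counts. Fix a split form $q$. The others are $q+m(v,\cdot)$ with $q(v)=0$. By Witt's theorem, the orbit of a tuple of forms is determined by the linear relations and the pairings among these vectors $v$.

This gives one orbit on ordered pairs of distinct forms and two on ordered triples. On 4-sets there is one affinely dependent orbit. The independent 4-sets are classified by the number of their triples whose sum has Arf invariant $1$. This number is $0$, $2$ or $4$, and $0$ requires $k\ge3$. So the numbers of orbits on multisets of sizes $0,\dots,4$ are $1,1,2,4,8$ for $k=2$, and $1,1,2,4,9$ for $k\ge3$.

For $k=2$, identify $\mathrm{Sp}_4(\mathbb F_2)$ with $S_6$ and the split forms with the partitions of six points into two triples. The stabilizer $S_2\times S_4$ of a parity pattern of weight $4$ or $6$ has $1,2,6$ orbits on multisets of sizes $0,1,2$. A balanced multiset is a pattern plus twice an arbitrary multiset. For $n=32$, the count is therefore
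$$(1+1+2+4+8)+(1+2+6)+(1+2)=28.$$

**Comparison with known cases.** The value $h(8)=4$ agrees with the triality isomorphism $\mathrm{HSpin}(8)\cong\mathrm{SO}(8)$.

For $n=12$, the finite maximal abelian subgroups correspond to $\{2,2,2\}$ and $\{6,0,0\}$. By (5), their Weyl groups have orders $3\cdot2^{12}$ and $2^{10}\cdot6!$. For the non-maximal subgroup attached to $d_{12}^+$, Theorem 2 gives order $2^9\cdot6!$. These are the three groups and the three orders found in [Y2].
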